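\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\triangle$}}
 {\end{proof}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\inter}{int}

\title{Plattenbauten from Staircases:\\
A Short Proof for Planar 3-Colorable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felsner, Knauer, and Ueckerdt showed that planar 3-colorable graphs are
touching graphs of axis-aligned, pairwise non-coplanar rectangles
in~$\RR^3$. We give a short and self-contained proof. One color class of a
triangulation is ordered greedily, and the other two are placed along a
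growing staircase. The rectangles can be read off from the three resulting
orders.

\medskip\noindent
\textbf{Keywords:} Touching graphs, planar graphs, Eulerian triangulations,
$st$-numberings
\end{abstract}

\section{Introduction}

A classical result on contact representations says that the vertices of a
planar bipartite graph can be drawn as horizontal and vertical segments
which never cross, and which touch exactly when the vertices are
adjacent~\cite{FOP,HNZ}. Such a drawing is essentially determined by two
linear orders, one for each color class. It is natural to ask for a
counterpart with three colors in three dimensions.

Felsner, Knauer, and Ueckerdt~\cite{FKU} introduced the following setting.
A \emph{Plattenbau} is a family of closed, bounded, axis-aligned rectangles
in~$\RR^3$, any two of which intersect in a subset of the boundary of one of
the two. Two rectangles \emph{touch} if their intersection contains interior
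points of exactly one of them. (Interior and boundary refer to the
supporting plane.) This relation defines the \emph{touching graph} of the
family. A Plattenbau is \emph{generic} if no two of its rectangles are
coplanar.

\paragraph{Results and Organization.}
We give a new proof of the representation theorem of~\cite{FKU}.

\begin{theorem}[{\cite[Theorem~1]{FKU}}]\label{thm:main}
If $G$ is planar and 3-colorable, then there is a generic Plattenbau with
touching graph~$G$.
\end{theorem}

Three proofs are described in~\cite{FKU}: the authors' own, one based on work
of Eppstein and Mumford~\cite{EM}, and one based on work of
Gon\c{c}alves~\cite{Gon}. Each first finds a global structure on a
triangulation, namely an orientation with prescribed outdegrees, a cycle
cover, or a solution of a linear system. This structure is then turned into
an orthogonal surface, and the surface into rectangles. The proof below
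builds the coordinates directly and assumes only elementary facts about plane
graphs.

In Section~\ref{sec:numberings} we show that three linear orders avoiding one
simple pattern yield a Plattenbau. In Section~\ref{sec:planar} we construct
such orders. The key point is that, without separating triangles, a natural
digraph on one color class stays strongly connected when any vertex is
deleted. Section~\ref{sec:related} compares the proof with earlier ones and
names the sources of its ingredients. The other results of~\cite{FKU}, in
particular the characterization of touching graphs of generic boxed
Plattenbauten, are neither used nor reproved.

\section{Cross-Free Numberings and Plattenbauten}\label{sec:numberings}

A \emph{triangulation} is a simple graph with at least four vertices,
embedded in the sphere so that all faces are triangles. In a triangulation
the neighbors of a vertex form a cycle around it, and the two faces at an
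edge have different third vertices. A triangle is \emph{separating} if it
does not bound a face. All colorings are proper, and the colors $1,2,3$ are
also called red, green, and blue.

A \emph{numbering} of a 3-colored triangulation $T$ is a map
$t\colon V(T)\to\RR$ that is injective on each color class. For a vertex $v$
and a color $j$ other than its own, let $I_j(v)$ be the smallest closed
interval containing the numbers of all neighbors of $v$ of color~$j$. Two
vertices $u$ and $v$ of distinct colors $i$ and $j$, adjacent or not,
\emph{cross} if
\begin{equation}\label{eq:cross}
  t(u)\in\inter I_i(v)\qquad\text{and}\qquad t(v)\in\inter I_j(u).
\end{equation}
The numbering is \emph{cross-free} if no two vertices cross. This property
depends only on the three orders that $t$ induces on the color classes, and
it is preserved when any of them is reversed.

\begin{proposition}\label{prop:rectangles}
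A 3-colored triangulation with a cross-free numbering is the touching graph
of a generic Plattenbau.
\end{proposition}

\begin{proof}
We may assume that all numbers are integers. Let $u$ and $v$ have distinct
colors $i$ and~$j$, and let $k$ be the third color.

If $u$ and $v$ are not adjacent, then $t(u)$ is not an endpoint of $I_i(v)$
and $t(v)$ is not an endpoint of $I_j(u)$. As they do not cross,
$t(u)\notin I_i(v)$ or $t(v)\notin I_j(u)$.

If they are adjacent, then $t(u)\in I_i(v)$ and $t(v)\in I_j(u)$. They have
two common neighbors, so $I_k(u)\cap I_k(v)$ has positive length. In
particular, none of the intervals is a single point. At most one of the two
conditions in~\eqref{eq:cross} holds. If neither does, prolong $I_i(v)$
by~$\frac12$ beyond its endpoint $t(u)$. Now $t(u)$ is interior to $I_i(v)$,
and no other integer has changed its position relative to this interval.
After treating all edges in this way, exactly one of the conditions
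in~\eqref{eq:cross} holds for each edge.

For $v$ of color $j$ put $I_j(v)=\{t(v)\}$ and define the rectangle
\[
  R(v)=I_1(v)\times I_2(v)\times I_3(v).
\]
Rectangles of the same color lie in distinct parallel planes. Rectangles of
non-adjacent vertices of distinct colors are disjoint by the above. Finally,
let $uv$ be an edge where, say, $t(u)$ is interior to $I_i(v)$ and $t(v)$ is
an endpoint of $I_j(u)$. Then $R(u)\cap R(v)$ is a segment of positive length
that lies in the boundary of $R(u)$ and meets the interior of $R(v)$. So the
two rectangles touch.
\end{proof}

\section{Planar 3-Colorable Graphs}\label{sec:planar}

The main work is in the following statement.

\begin{theorem}\label{thm:numbering}
Every 3-colored triangulation has a cross-free numbering.
\end{theorem}

We prove it first without separating triangles (Section~\ref{sec:without})
and then in general (Section~\ref{sec:with}). Since rectangles may be deleted
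from a Plattenbau, Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:numbering}, Proposition~\ref{prop:rectangles}, and a
standard observation.

\begin{observation}\label{obs:triangulate}
Each 3-colored planar graph $G$ can be extended to a 3-colored triangulation
in which $G$ is induced.
\end{observation}

\begin{proof}
We may assume that $G$ has at least four vertices. Add edges to obtain a
triangulation, ignoring colors, and subdivide each added edge by a vertex
colored differently from both its ends. Now $G$ is induced and every face is
bounded by a cycle. Fill each face as follows. While its boundary has a blue
vertex~$w$, connect the two boundary neighbors of $w$ by a red--green path
with one or two new inner vertices, and join these to~$w$. This cuts $w$ off
by triangles. When no blue vertex is left, join the whole remaining boundary
to a new blue vertex.
\end{proof}

\subsection{Numberings without Separating Triangles}\label{sec:without}

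\begin{proposition}\label{prop:core}
Let $T$ be a 3-colored triangulation without separating triangles and let
$abc$ be a face. Then $T$ has a cross-free numbering that is zero on $a,b,c$
and positive elsewhere.
\end{proposition}

The plan is to sweep a path across the faces of the red--green subgraph. The
order of the sweep numbers the blue vertices. Red and green vertices are
numbered when the path reaches them.

\begin{proof}
Let $a$ be red, $b$ green, and $c$ blue, and let $H$ be obtained from $T$ by
deleting the blue vertices. Each face of $T$ has exactly one blue vertex. We
can therefore identify the blue vertices with the faces of~$H$, the face $f$
being bounded by the cycle of neighbors of~$f$. Let $m\ge2$ be the number of
faces of $H$, and let $f_1$ be the face other than $c$ at the edge $ab$. After
a reflection, $f_1$ lies on the left when we walk from $a$ to~$b$.

Define a digraph $D$ on the faces of $H$: for each edge of $H$, traversed from
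its red to its green end, there is an arc from the face on its left to the
face on its right.

\begin{claim}\label{cl:strong}
For every face $f$ of $H$, the digraph $D-f$ is strongly connected.
\end{claim}

\begin{claimproof}
The faces other than $f$ fill a disc, so $D-f$ is connected as an undirected
graph. It remains to show that each of its arcs lies on a directed cycle
avoiding~$f$. The arcs belonging to the edges at a vertex $w$ of $H$ all turn
the same way around~$w$. Hence they form a directed cycle on the blue
neighbors of~$w$. Now consider an arc of $D-f$, belonging to the edge $uv$.
Then $uvf$ is not a face of $T$, and so it is not a triangle of~$T$. Thus one
of $u,v$ is not adjacent to $f$, and the cycle around this vertex
avoids~$f$.
\end{claimproof}

The next claim gives a directed $st$-numbering in the sense of Cheriyan and
Reif~\cite{CR}. We include a proof.

\begin{claim}\label{cl:order}
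The faces can be ordered as $f_1,f_2,\dots,f_m=c$ so that each $f_i$ with
$1<i<m$ has an arc to an earlier face and an arc to a later face.
\end{claim}

\begin{claimproof}
Suppose that $S=\{f_1,\dots,f_{i-1}\}$ has been chosen, that $c\notin S$, and
that every vertex of $D-S$ has a directed path to $c$ in $D-S$. For $i=2$
this holds by Claim~\ref{cl:strong}. Let $i<m$, and call a face outside
$S\cup\{c\}$ a \emph{candidate} if it has an arc into~$S$. Candidates exist
because $D-c$ is strongly connected. Let $f_i$ be a candidate whose distance
to $c$ in $D-S$ is maximum. It has an arc into $S$, and the first arc of its
path to $c$ leads to a later face.

To maintain the assumption, take a face outside $S\cup\{f_i\}$ and follow a
directed path from it to $c$ in $D-f_i$. If this path is about to enter $S$,
we are at a candidate other than~$f_i$. From there we switch to a shortest
path to $c$ in $D-S$, which avoids $f_i$ by the choice of~$f_i$.
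\end{claimproof}

We traverse $a$--$b$ paths in $H$, and their subpaths, in the direction from
$a$ to~$b$. An edge of such a path is a \emph{valley} if it is traversed from
red to green, and a \emph{peak} otherwise. Let $P_0$ consist of the
edge~$ab$.

\begin{claim}\label{cl:sweep}
For $1\le i<m$ there is an $a$--$b$ path $P_i$ in $H$ such that:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $P_i+ab$ is a cycle that has $f_1,\dots,f_i$ on the right of $P_i$ and
  all other faces on the left.
\item $P_i$ arises from $P_{i-1}$ by replacing a subpath $Q_i$ with a path
  $Q_i'$, where $Q_i\cup Q_i'$ is the boundary cycle of~$f_i$. The inner
  vertices of $Q_i'$ lie on none of $P_0,\dots,P_{i-1}$.
\item $Q_i$ contains a valley and $Q_i'$ contains a peak.
\end{enumerate}
\end{claim}

\begin{claimproof}
For $i=1$ take $Q_1=P_0$, and let $P_1=Q_1'$ be the rest of the boundary
of~$f_1$. For $i>1$ let $U$ be the open disc bounded by $Z=P_{i-1}+ab$ that
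contains $f_i,\dots,f_m$. It is disjoint from $P_0,\dots,P_{i-1}$. By
Claim~\ref{cl:order}, the boundary cycle of $f_i$ has an edge on $Z$ and an
edge not on~$Z$. So it contains a path $Q_i'$ that runs through $U$ between
two distinct vertices of~$Z$ and cuts $U$ into two discs.

By Claim~\ref{cl:order}, the faces $f_{i+1},\dots,f_m$ induce a connected
subgraph of~$D$. Every edge of $Q_i'$ is incident to $f_i$, so these faces all
lie in the same disc, and the other disc is~$f_i$. Hence the rest of the
boundary of $f_i$ is a subpath $Q_i$ of~$Z$. It avoids the edge $ab$, whose
faces are $f_1$ and~$f_m$. This gives (i) and~(ii).

The face $f_i$ lies to the left of $Q_i$ and to the right of~$Q_i'$. So its
arc to an earlier face belongs to a valley of $Q_i$, and its arc to a later
face belongs to a peak of~$Q_i'$.
\end{claimproof}

Every edge of $H$ bounds a face other than $f_m$, so it lies on one of the
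paths. Put $t(f_i)=m-i$ for all~$i$. Once the vertices of $H$ are numbered,
we view an edge with red end $u$ and green end $v$ as the point
$(t(u),t(v))$. An edge \emph{dominates} another if it is at least as large in
both coordinates, and does so \emph{strictly} if it is larger in both. The
next claim says that the paths can be drawn as staircases that move up and to
the right; see Figure~\ref{fig:step}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[blue!10] (1,3.7)--(4,3.7)--(4,3.35)--(4.7,3.35)--(4.7,0.7)--(3.2,0.7)
  --(3.2,1.5)--(2,1.5)--(2,3)--(1,3)--cycle;
\draw[thick] (0,4.7)--(0,4.1)--(1,4.1)--(1,3)--(2,3)--(2,1.5)--(3.2,1.5)
  --(3.2,0.7)--(5.5,0.7)--(5.5,0)--(6.4,0);
\draw[thick,dashed] (1,3.7)--(4,3.7)--(4,3.35)--(4.7,3.35)--(4.7,0.7);
\foreach \x/\y in {1/3,2/1.5,3.2/0.7} \fill (\x,\y) circle (2.5pt);
\foreach \x/\y in {1/3.7,4/3.35,4.7/0.7}
  \draw[fill=white] (\x,\y) circle (2.5pt);
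\node[left] at (0,4.45) {$a$};     \node[above] at (6.1,0) {$b$};
\node[left] at (1,3.4) {$p$};      \node[below] at (4,0.7) {$q$};
\node[left] at (2,2.2) {$Q_i$};    \node[right] at (4.7,2.2) {$Q_i'$};
\node at (3.35,2.45) {$f_i$};
\end{tikzpicture}
\caption{One step of the sweep. Red vertices are vertical segments, green
vertices are horizontal segments, and edges are corners. Each valley of
$Q_i'$ (white) dominates a valley of $Q_i$ (black).}
\label{fig:step}
\end{figure}

\begin{claim}\label{cl:stairs}
The vertices of $H$ can be numbered, with $t(a)=t(b)=0$ and all other numbers
positive and distinct, so that:
\begin{enumerate}[label=\textup{(S\arabic*)},itemsep=0pt,leftmargin=3em]
\item\label{S1} Along each $P_i$ the red numbers increase and the green
  numbers decrease.
\item\label{S2} For $i\ge1$, each valley of $P_i$ dominates a valley of
  $P_{i-1}$.
\end{enumerate}
\end{claim}

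\begin{claimproof}
Suppose that $P_0,\dots,P_{i-1}$ are numbered, and let $Q_i$ run from $p$
to~$q$. Call the inner vertices of $Q_i'$ \emph{new}. Call a vertex of
$P_{i-1}$ \emph{low} if it is red and strictly before~$q$, or green and
strictly after~$p$. By \ref{S1}, in each color the low vertices have smaller
numbers than the remaining vertices of $P_{i-1}$, if there are any. Give the
new vertices of this color unused numbers above the former and below the
latter, increasing along $Q_i'$ for red and decreasing for green. Then $P_i$
satisfies~\ref{S1}. The new numbers are positive since $a$ and $b$ are low.

For \ref{S2} it suffices to consider a valley $e$ of~$Q_i'$. As $Q_i'$ also
contains a peak, at least one end of $e$ is new. Note that both ends of every
valley of $Q_i$ are low. If both ends of $e$ are new, then $e$ dominates every
valley of $Q_i$, and there is at least one. If $e$ starts at~$p$, then $p$ is
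red, so the first edge of $Q_i$ is a valley, and $e$ dominates it. If $e$ ends
at~$q$, the same holds for the last edge of~$Q_i$.
\end{claimproof}

It remains to check that $t$ is cross-free.

\emph{A blue vertex $f_i$ does not cross a vertex $u$ of~$H$.}
Suppose that $t(f_i)\in\inter I_3(u)$. Then $u$ is incident to a face earlier
than $f_i$ and to a face later than~$f_i$. By Claim~\ref{cl:sweep}, it lies on
both $P_{i-1}$ and~$P_i$. Thus on both paths it comes no later than the common
start of $Q_i$ and $Q_i'$, or on both paths it comes no earlier than their
common end. The neighbors of $f_i$ are the vertices of $Q_i\cup Q_i'$. By
\ref{S1}, the number $t(u)$ is therefore not strictly between the numbers of
two neighbors of $f_i$ that have the color of~$u$.

\emph{A red vertex $u$ does not cross a green vertex~$v$.}
Suppose it does. Then $t(u),t(v)>0$, so $u\ne a$ and $v\ne b$. The paths
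containing $u$ are consecutive in the sweep. On each of them, the numbers of
the two neighbors of $u$ bound a non-empty open interval. From one such path
to the next, $u$ keeps its predecessor or its successor, so by \ref{S1}
consecutive intervals overlap. As every edge of $H$ at $u$ lies on some path,
the union of these intervals is $\inter I_2(u)$, which contains~$t(v)$. The
same argument applies to~$v$. Hence there are paths $P_i$ and $P_j$ with
subpaths $v_1uv_2$ and $u_1vu_2$, respectively, where
\[
  t(v_1)>t(v)>t(v_2)\qquad\text{and}\qquad t(u_1)<t(u)<t(u_2).
\]
The edge $v_1u$ of $P_i$ strictly dominates the valley $u_1v$ of~$P_j$, and
the edge $vu_2$ of $P_j$ strictly dominates the valley $uv_2$ of~$P_i$. Let
$k=\min(i,j)$. By \ref{S2}, each of these two valleys dominates a valley
of~$P_k$. So some edge of $P_k$ strictly dominates an edge of~$P_k$,
contradicting~\ref{S1}.
\end{proof}

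\subsection{Numberings in the Presence of Separating Triangles}
\label{sec:with}

\begin{proof}[Proof of Theorem~\ref{thm:numbering}]
We use induction on the number of vertices of the triangulation~$T$. By
Proposition~\ref{prop:core} we may assume that there is a separating
triangle. Choose one, $abc$, and one of its two sides, so that the number of
vertices strictly on this side is minimum. Call these vertices \emph{inner}.
Together with $a,b,c$ they induce a triangulation $T_{\mathrm{in}}$, which by
minimality has no separating triangle. Deleting them from $T$ leaves a
smaller triangulation $T_{\mathrm{out}}$.

By induction, $T_{\mathrm{out}}$ has a cross-free numbering $t$, which we take
to be integral. By Proposition~\ref{prop:core} and scaling, $T_{\mathrm{in}}$
has a cross-free numbering $s$ that is zero on $a,b,c$ and has values in
$(0,1)$ elsewhere. Let $a'\ne a$ be a common neighbor of $b$ and $c$ in
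$T_{\mathrm{out}}$. It has the color of~$a$. For each inner vertex $w$ of this
color put
\[
  t(w)=t(a)+\operatorname{sgn}\bigl(t(a')-t(a)\bigr)\,s(w),
\]
and treat the other two colors in the same way.

The number $t(w)$ lies between $t(a)$ and $t(a')$, and both $a$ and $a'$ are
adjacent to $b$ and~$c$. So no interval of a vertex of $T_{\mathrm{out}}$ has
changed, and no two such vertices cross. Suppose that an inner vertex $u$
crosses a vertex~$v$. Then $t(v)$ lies strictly between the numbers of two
equally colored vertices of $T_{\mathrm{in}}$. Hence it is not an integer, and
$v$ is inner as well. All neighbors of $u$ and $v$ belong to
$T_{\mathrm{in}}$, where $t$ and $s$ induce the same three orders up to
reversal. So $u$ and $v$ cross with respect to $s$, a contradiction.
\end{proof}

With this, Theorem~\ref{thm:main} is proved as well.

\subsection{Comments on Related Work}\label{sec:related}

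The outer frame of the proof is inherited from earlier work. Passing to a
triangulation and enlarging rectangles that meet only along their boundaries
are steps in~\cite{FKU}. Section~\ref{sec:with} is a version for numberings of
the insertion of a small representation into a corner, which appears
in~\cite{EM,FKU}.

The saving lies in Proposition~\ref{prop:core}. In its place, Felsner, Knauer,
and Ueckerdt~\cite{FKU} verify a Hall-type condition for an orientation with
prescribed outdegrees, using ear reductions and a case analysis. They then
build a Schnyder wood of an auxiliary graph and apply the theory relating
Schnyder woods to orthogonal surfaces. Eppstein and Mumford~\cite{EM} obtain a
cycle cover from a decomposition theorem for 4-connected Eulerian
triangulations. They convert it into an edge labeling, prove several derived
digraphs acyclic, and show that $st$-numberings of these define a polyhedron.
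The route through the linear system of Gon\c{c}alves~\cite{Gon} requires
showing that the solution is a geometric configuration and then resolving its
degeneracies. Here the existence question is settled by
Claims~\ref{cl:strong} and~\ref{cl:order}, and the geometry by the two
invariants of Claim~\ref{cl:stairs}.

The closest relative of our sweep is due to Fusy, Narmanli, and
Schaeffer~\cite{FNS}. To count corner polyhedra, they delete one color class
and encode the labelings of~\cite{EM} by certain bipolar orientations of the
remaining bipartite graph. Their condition on the two sides of a face
corresponds to Claim~\ref{cl:sweep}(iii). For existence they refer
to~\cite{EM}. What we add is that a directed $st$-numbering of $D$ yields this
condition, that Claim~\ref{cl:strong} guarantees such a numbering, and that
the other two coordinates can be assigned during the sweep.

The individual tools are classical. The digraph $D$ is one of the three that
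appear in Tutte's work on dissections of triangles~\cite{Tut}. Directed
$st$-numberings were studied by Cheriyan and Reif~\cite{CR}, and
Claim~\ref{cl:order} is a case of their existence theorem. Sweeping a path
over the faces, and the argument that blue vertices take part in no crossing,
come from the construction of visibility representations~\cite{RT,TT}.
Cross-free numberings are modeled on the cross-free matrices of Hartman,
Newman, and Ziv~\cite{HNZ}; we forbid the pattern for adjacent pairs too.

\section{Conclusions}

The construction gives somewhat more than Theorem~\ref{thm:main} asks for, as
the proof of Proposition~\ref{prop:rectangles} shows. Rectangles of
non-adjacent vertices are disjoint, so the touching graph is also the
intersection graph. Moreover, projecting the rectangles of any two colors
along the third axis gives a segment contact representation of the subgraph
induced by these colors. The Plattenbau is thus assembled from three planar
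segment contact representations, in which each vertex has the same coordinate
both times it appears.

\end{document}
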